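# A short proof of Tojeiro's decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tojeiro proved that an immersion of a product manifold into a space form has polar induced metric and adapted second fundamental form if and only if it is a partial tube over an extrinsic product. We show that both properties are equivalent to one first-order condition on affine normal spaces. The resulting proof covers both directions, any number of factors and all three space forms. It uses only calculus and linear algebra. The splitting theorems of Moore and Molzan, previously needed as inputs, come out as special cases.

## 1. Introduction

### Previous results

Moore [Moo] showed that an isometric immersion of a Riemannian product into Euclidean space is a product of immersions if its second fundamental form is adapted to the product. Molzan [Mol] extended this to spheres and hyperbolic spaces, and Nölker [N] to warped products. Tojeiro [T] generalized these results to polar metrics, using the partial tubes of Carter and West [CW]. His main result consists of Theorem 16 and Corollary 20 for two factors, and Theorems 21 and 23 in general. All numbers refer to the arXiv version of [T].

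A textbook account is in [DT, Chapter 10]. Chion and Tojeiro [CT] obtained a conformal generalization, using the Ribaucour transformation and a conformal version of Moore's theorem.

The simplest earlier proof I know is that of [T]. It has five stages.

1. Characterize polar metrics by totally geodesic distributions, using a first variation formula (Lemma 1, Propositions 2–4).
2. Compute the normal spaces, shape operators and metrics of products and of partial tubes (Propositions 9 and 13, Corollary 15).
3. Prove the two-factor theorem by constructing a flat parallel normal subbundle (Lemma 17, Theorem 16).
4. For more factors, show that a slice is a Riemannian product with adapted second fundamental form, and quote Moore's theorem. For the other direction, project the flat subbundle to the factors and compute the metric again (Theorem 21).
5. Pass to curved space forms. For more than two factors this needs Molzan's theorem, and the proof is left to the reader (Corollary 20, Theorem 23).

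### What is new

We insert a third equivalent condition, (b) in the theorem below, and route both directions through it. This has three effects.

* **One computation gives both the tube and the splitting of its base.** We need no characterization of polar or product metrics, and no splitting theorem.
* **The same computation, read backwards, gives the converse.** The metric and shape operators of a partial tube are never computed.
* **No subbundle is constructed or decomposed.** The fibre takes values in the space of all parallel normal fields, which works uniformly in the three space forms.

Some of the ideas are old. For two factors, the constancy of the tangent spaces of one factor along the other, and the idea of subtracting two slices, are in [T, Lemma 17 and Theorem 16]. Taking the span of all tangent spaces of a factor is Moore's idea, and the horosphere alternative is Molzan's. Everything we use is proved below.

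## 2. Definitions and statement

All maps are smooth and all manifolds are connected. We realize the space form $Q$ of curvature $\epsilon$ in a vector space $\mathbb E$:

* for $\epsilon=0$, $Q=\mathbb E$ is Euclidean space;
* for $\epsilon=1$, $Q$ is the unit sphere of Euclidean space $\mathbb E$;
* for $\epsilon=-1$, $Q$ is a sheet of $\langle z,z\rangle=-1$ in Lorentz space $\mathbb E$.

Normal vectors and orthogonal complements are taken in $\mathbb E$. Let
$$M=M_0\times B,\qquad B=M_1\times\dots\times M_r,$$
with points $p=(x,y)=(x,y_1,\dots,y_r)$. The indices $a,b$ run from $1$ to $r$. Each $M_a$ has positive dimension, and $M_0$ may be a point.

A metric on $M$ is **polar** if the factors are mutually orthogonal, its $M_0$-block depends only on $x$, and its $M_a$-block depends only on $(x,y_a)$. The second fundamental form $\alpha$ of an immersion $M\to Q$ is **adapted** if it vanishes on pairs of vectors tangent to different factors.

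### Extrinsic products

An immersion $h:B\to Q$ is an **extrinsic product** if it has one of the following forms.

**(I)** $h(y)=\sum_a h_a(y_a)$, where $\mathbb E=W_1\oplus\dots\oplus W_r$ is an orthogonal decomposition and the $h_a:M_a\to W_a$ are immersions.

**(II)** $\epsilon=-1$ and $h=j\circ k$, where $k$ is a product of type (I) in a Euclidean space $W$, and $j$ is the standard isometry of $W$ onto a horosphere.

Explicitly, a horosphere is a set $\{z\in Q:\langle z,\ell\rangle=-1\}$ with $\ell$ null. For a point $c$ on it,
$$W=\{c,\ell\}^\perp,\qquad j(z)=c+z+\tfrac12|z|^2\ell. \tag{1}$$
The inverse of $j$ is the restriction of the orthogonal projection $\pi:\mathbb E\to W$.

### Partial tubes

A **parallel normal field** of an immersion $h:B\to Q$ is a map $\xi:B\to\mathbb E$ that is normal to $h$ and whose derivatives are tangent to $h$. These fields form a vector space $\mathcal P(h)$, which contains $h$ itself if $\epsilon\ne0$.

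The inner product of two such fields has zero derivative, so it is constant. A field that vanishes at one point therefore satisfies $\langle\xi,\xi\rangle\equiv0$, and also $\langle\xi,h\rangle\equiv0$ if $\epsilon=-1$. Hence it vanishes everywhere. Thus each evaluation map
$$\phi_y:\mathcal P(h)\to\mathbb E,\qquad \phi_y(\xi)=\xi(y),$$
is a linear isometric injection. So $\mathcal P(h)$ is finite-dimensional. It is Euclidean if $\epsilon\geq0$. It is Lorentzian if $\epsilon=-1$, since it then contains the timelike vector $h$.

A **partial tube over $h$** is a map
$$f(x,y)=h(y)+\xi^x(y), \tag{2}$$
where the **fibre** $x\mapsto\xi^x$ is an immersion $M_0\to\mathcal P(h)$, and each $h+\xi^x$ is an immersion $B\to Q$. Such an $f$ is automatically an immersion into $Q$. Indeed, $df$ sends $TM_0$ injectively into the normal space of $h$, and $TB$ injectively into its tangent space.

Section 4 checks that these are Tojeiro's definitions.

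### The theorem

For an immersion $f:M\to Q$, put
$$T_a(p)=df_p(T_{y_a}M_a),\qquad N_a(p)=f(p)+T_a(p)^\perp .$$
Thus $N_a(p)$ is the affine normal space, at $p$, of the copy of $M_a$ through $p$.

**Theorem.** *For an immersion $f:M\to Q$, the following are equivalent.*

**(a)** *The induced metric is polar and the second fundamental form is adapted.*

**(b)** *For each $a=1,\dots,r$, the affine subspace $N_a(p)$ depends only on $y_a$.*

**(c)** *The map $f$ is a partial tube over an extrinsic product $h:B\to Q$.*

*In (c) one may take $h=f(o,\cdot)$ for any $o\in M_0$.*

The equivalence of (a) and (c) is Tojeiro's theorem. The statement is global, and assumes neither completeness nor simple connectivity.

## 3. Proof

### (a) ⇔ (b)

Fix $a$ and use product coordinates. Let $u$ range over the coordinates of $M_a$, and let $v,w$ range over those of all other factors, including $M_0$. The subscripts $u,v,w$ denote partial derivatives.

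By definition, (a) says that for every $a$
$$\langle f_u,f_v\rangle=0,\qquad \partial_u\langle f_v,f_w\rangle=0,\qquad \alpha(\partial_u,\partial_v)=0. \tag{3}$$
Let $P$ be the orthogonal projection of $\mathbb E$ onto the positive definite subspace $T_a$. Then $N_a=\{z:Pz=Pf\}$. So (b) says that $P$ and $Pf$ depend only on $y_a$, that is, for every $a$
$$\langle f_u,f_v\rangle=0,\qquad P_v=0. \tag{4}$$

Assume the first condition, which (3) and (4) share. Differentiating it gives $\langle f_{uv},f_w\rangle=-\langle f_u,f_{vw}\rangle=\langle f_{uw},f_v\rangle$, so
$$\partial_u\langle f_v,f_w\rangle=2\langle f_{uv},f_w\rangle .$$
Also, $\alpha(\partial_u,\partial_v)$ is the component of $f_{uv}$ normal to $f$. (For $\epsilon\neq0$ there is no radial term, since $\langle f_{uv},f\rangle=-\langle f_u,f_v\rangle=0$.) Hence the last two conditions in (3) say exactly that all the $f_{uv}$ lie in $T_a$.

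Differentiating $Pf_u=f_u$ and $P=P^2$, and using $P^*=P$, we get
$$P_vf_u=(I-P)f_{uv},\qquad P_v=P_vP+(P_vP)^* .$$
By the first identity, $f_{uv}\in T_a$ for all $u$ if and only if $P_vP=0$. By the second, this holds if and only if $P_v=0$. So (3) and (4) are equivalent.

### (b) ⇒ (c)

By (b) we may write $N_a(y_a)$ and $T_a(y_a)$. Fix $o\in M_0$ and put
$$h=f(o,\cdot),\qquad \xi^x=f(x,\cdot)-h .$$
Then (2) holds, and the tangent space of $h$ at $y$ is $\bigoplus_aT_a(y_a)$.

*The map $f$ is a partial tube over $h$.* Both $f(x,y)$ and $h(y)$ lie in every $N_a(y_a)$, so $\xi^x$ is normal to $h$. Their derivatives along $M_a$ both lie in $T_a(y_a)$, so $\xi^x\in\mathcal P(h)$. The map $x\mapsto\xi^x$ is a smooth immersion, because its composite with the linear injection $\phi_y$ is $f(\cdot,y)-h(y)$. Finally, each $h+\xi^x=f(x,\cdot)$ is an immersion into $Q$.

*The map $h$ is an extrinsic product.* Let $V_a$ be the span of all the spaces $T_a(y_a)$, $y_a\in M_a$, and let $V=\sum_aV_a$. For $a\ne b$ we have $T_a(y_a)\perp T_b(y_b)$ by (4). Since $y_a$ and $y_b$ vary independently, $V_a\perp V_b$.

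Suppose that $V\cap V^\perp=0$, as is always the case when $\mathbb E$ is Euclidean. Since $V_a\cap\sum_{b\neq a}V_b\subset V\cap V^\perp$, we have an orthogonal direct sum
$$\mathbb E=(V_1\oplus V^\perp)\oplus V_2\oplus\dots\oplus V_r .$$
The derivatives of $h$ along $M_b$ lie in $V_b$, so the $a$-th component of $h$ depends only on $y_a$. Thus $h$ has type (I).

Otherwise $\epsilon=-1$, and there is a nonzero vector $\ell\in V\cap V^\perp$, necessarily null. The function $\langle h,\ell\rangle$ is constant because $\ell\perp V$, and nonzero because $h$ is timelike. Scale $\ell$ so that it equals $-1$. Then $h$ lies in a horosphere, so $h=j\circ k$ with $k=\pi\circ h$, as in (1). The projection $\pi$ preserves inner products on $\ell^\perp=W\oplus\mathbb R\ell$, which contains $V$. So the derivatives of $k$ along the factors lie in the mutually orthogonal subspaces $\pi V_a$ of the Euclidean space $W$. By the preceding paragraph $k$ has type (I), and $h$ has type (II).

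### (c) ⇒ (b)

An extrinsic product of either type has the form $h=c+\sum_ah_a(y_a)$, where the $h_a$ take values in mutually orthogonal subspaces. For type (I), take $c=0$. For type (II), with $k=\sum_a k_a$, take $h_a=k_a+\frac12|k_a|^2\ell$. The tangent space of $h$ is then the orthogonal sum of the tangent spaces $S_a(y_a)$ of the $h_a$.

Let $f$ be given by (2), and let $u$ be a coordinate of $M_a$. The derivative $\xi^x_u$ is tangent to $h$. For $b\ne a$ it is orthogonal to $S_b(y_b)$, because $\xi^x$ stays in the fixed subspace $S_b(y_b)^\perp$ as $u$ varies. Hence $f_u=h_u+\xi^x_u\in S_a(y_a)$, and $T_a(p)=S_a(y_a)$ by dimension.

Moreover, $f-c-h_a=\xi^x+\sum_{b\ne a}h_b$ is orthogonal to $S_a(y_a)$. Therefore
$$N_a(p)=c+h_a(y_a)+S_a(y_a)^\perp,$$
which depends only on $y_a$. ∎

## 4. Agreement with the original formulation

This section translates notation, to confirm that the theorem has been proved at full strength.

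**Extrinsic products.** For $\epsilon\ne0$, the definition of type (I) in [T] also requires each $h_a$ to lie in a sphere or hyperbolic space centred at the origin of $W_a$. This is automatic. The terms of $\sum_a\langle h_a,h_a\rangle=\epsilon$ depend on separate variables, so each is constant. The constant is positive on each Euclidean summand. If $\epsilon=-1$, it is therefore negative on the one Lorentzian summand, which may belong to any of the factors. Type (II) is case (ii) of [T, Theorem 11].

**Partial tubes for $\epsilon=0$.** Tojeiro starts from a parallel bundle isometry $\phi$ of $B\times\mathbb R^s$ onto a flat parallel normal subbundle of $h$. This is the same as a linear isometry of $\mathbb R^s$ onto a subspace of $\mathcal P(h)$, with $\phi_y$ becoming evaluation at $y$. His formula $f(x,y)=h(y)+\phi_y(f_0(x))$ is then (2), with $f_0(x)=\xi^x$. Enlarging the subspace to all of $\mathcal P(h)$ does not change $f$.

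He requires $f_0(M_0)\subset\Omega(h;\phi)$. This means that $I-A_{\xi^x}$ is everywhere invertible, where $A$ is the shape operator of $h$. Since $d(h+\xi)=dh\circ(I-A_\xi)$ for $\xi\in\mathcal P(h)$, this is our requirement that each $h+\xi^x$ be an immersion.

**Partial tubes for $\epsilon\ne0$.** Here his subspace contains the position field $e_1=h$, and he writes $f(x,y)=\phi_y(f_0(x))$. This is (2) with $f_0(x)=e_1+\xi^x$. His condition is
$$f_0(M_0)\subset(e_1+\Omega(h;\phi))\cap\mathbb Q^{s-1}_\epsilon,$$
where $\mathbb Q_\epsilon^{s-1}$ is the unit sphere of that subspace, or the sheet of its hyperboloid through $e_1$. As before, membership in the first set says that $h+\xi^x$ is an immersion. Since $\phi_y$ is isometric and $\phi_y(e_1)\in Q$, membership in the second says that $h+\xi^x$ takes values in $Q$.

Thus (a) ⇔ (c) gives both directions of Theorems 21 and 23 of [T]. For $r=1$ every immersion $h$ has type (I), and we obtain Theorem 16 and Corollary 20 of [T]. When $M_0$ is a point, a polar metric is a Riemannian product metric and we may take $h=f$, which gives the theorems of Moore and Molzan.

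## References

[CW] S. Carter and A. West, *Partial tubes about immersed manifolds*, Geom. Dedicata 54 (1995), 145–169.

[CT] S. Chion and R. Tojeiro, *Ribaucour partial tubes and hypersurfaces of Enneper type*, arXiv:2105.13842.

[DT] M. Dajczer and R. Tojeiro, *Submanifold Theory: Beyond an Introduction*, Universitext, Springer, 2019.

[Mol] R. Molzan, *Extrinsische Produkte und symmetrische Untermannigfaltigkeiten in Standardräumen konstanter und konstanter holomorpher Krümmung*, doctoral thesis, Köln, 1983.

[Moo] J. D. Moore, *Isometric immersions of Riemannian products*, J. Differential Geom. 5 (1971), 159–168.

[N] S. Nölker, *Isometric immersions of warped products*, Differential Geom. Appl. 6 (1996), 1–30.

[T] R. Tojeiro, *A decomposition theorem for immersions of product manifolds*, Proc. Edinb. Math. Soc. 59 (2016), 247–269; arXiv:1306.3278.
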